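\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\HH}{\mathcal{H}_{\rm sm}(1,r,d)}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Chow rings of cyclic covers via binomials]
{Binomials determine the Chow ring of the stack of cyclic covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral Chow ring of the stack of smooth uniform cyclic
covers of $\P^1$ by restricting classes to the stabilizers of a few binomials.
This gives a short proof of the presentations of Fulghesu and Viviani, and
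supplies a relation of degree four that is missing from one of them.
\end{abstract}

\maketitle

\section{Introduction}

When a moduli stack is the quotient of an open subset of a representation, the
equivariant intersection theory of Totaro \cite{Tot} and Edidin--Graham
\cite{EG} provides generators of its integral Chow ring. The hard part is to
show that a list of relations is complete. Since Vistoli's work on
$\mathcal M_2$ \cite{Vis}, the usual method has been to stratify the removed
locus, parametrize the strata, and push forward all their classes. Edidin and
Fulghesu \cite{EF} treated hyperelliptic curves of even genus in this way.
Fulghesu and Viviani \cite{FV} went on to the stack $\HH$ of smooth uniform
$\mu_r$-covers of the line with $N=rd$ branch points.

Here we compute $A^*(\HH)$ without stratifying the discriminant. Suppose that
the base field has characteristic $0$ or greater than $N$; the weaker condition
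\eqref{char} is in fact enough. The answer depends on the parity of $d$.
\begin{enumerate}
\item For $d$ odd (Theorem \ref{main-odd}),
$$
A^*(\HH)=\frac{\Z[c_1,c_2]}
{\left\langle r(N-1)c_1,\ \frac{(N-r)(N-r-2)}{4}c_1^2-N(N-2)c_2\right\rangle}.
$$
\item For $d$ even (Theorem \ref{main-even}),
$$
A^*(\HH)=\frac{\Z[c_1,c_2,c_3]}
{\left\langle 2c_3,\ 2r(N-1)c_1,\ 2r^2c_1^2-\frac{N(N-2)}{2}c_2,\
P(-rc_1)\right\rangle},
$$
where, writing $N=2n$,
\begin{equation}\label{P}
P(t)=\begin{cases}
(t^2+n^2c_2)(t^2+(n-1)^2c_2)+c_3t & \text{if } N\ge4,\\
t^3+c_2t+c_3 & \text{if } N=2.
\end{cases}
\end{equation}
The relation $P(-rc_1)$ is redundant exactly when $r$ is even.
\end{enumerate}

If $d$ is odd, or $r$ is even, or $N=2$, this is the statement of
\cite[Thms.~4.2 and 5.9]{FV}, with the same generators. \emph{In the remaining
case, $d$ even, $r$ odd and $N\ge4$, the statement in \cite{FV} is false}: it
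has a relation of degree $N+1$ in place of our quartic, and the resulting ring
is too large (Section \ref{comparison}).

The proof is as follows. By Arsie and Vistoli \cite{AV}, $\HH$ is a quotient of
the space of binary forms with distinct roots. Two top Chern classes give the
relations. Conversely, any relation vanishes on the stabilizer of any such form.
The binomials
$$
x^N\pm y^N,\quad x(x^{N-1}+y^{N-1}),\quad y(x^{N-1}+y^{N-1}),\quad
xy(x^{N-2}\pm y^{N-2})
$$
are fixed by cyclic groups of orders $N$, $N-1$, $N-1$ and $N-2$. When $d$ is
even, the first and last pairs are also fixed by Klein four-groups. Vanishing on
these groups imposes divisibility conditions that leave no room for further
relations. We therefore need neither an envelope of the discriminant nor a
comparison of the push-forwards from its strata, which is the core of
\cite{EF,FV,DL}. Nor do we need to replace $PGL_2$ by $SL_2$ or $GL_3$, or to
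compute the relation of degree $N+1$.

Several of the ingredients have earlier sources. The reduction in Lemma
\ref{twist} is that of \cite{Vis}. The passage to the torus in Section
\ref{odd}, and the identities for the classes $w_0w_1$ and $\delta$ used there,
come from \cite[Sec.~4]{EF}. Restriction to stabilizers is Rim\'anyi's method
for computing Thom polynomials \cite{Rim,FR}. Testing classes on elementary
abelian subgroups goes back to Quillen \cite{Qui}, and was used for the Chow ring
of $BPGL_p$ by Vistoli \cite{VisP}. The closest argument to ours is Zeng's recent
computation of $K_0$ of the stack of hyperelliptic curves \cite{Zen}, which also
replaces envelopes by stabilizers of square-free forms. It relies on the
candidate ring being torsion free and reduced, whereas the Chow ring of that
stack is torsion in positive degrees.

As for the correction, Pirisi found a mistake in the proof of
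\cite[Lemma 5.6]{FV}. Di Lorenzo \cite{DL}, who reports this, showed that
\cite[Prop.~5.3]{FV} fails too, and established the presentation for $r=2$ and
$d$ even by means of a new $GL_3\times\G_m$-presentation of the stack. The
discovery that a deeper stratum contributes a further relation is thus his. We
have not found the formula \eqref{P}, or its consequence for odd $r$, in the
literature.

\section{Notations}

Let $r,d$ be positive integers and $N=rd$. Our only assumption on the base field
$k$ is that
\begin{equation}\label{char}
\text{the positive integers among $N$, $N-1$, $N-2$ are invertible in $k$.}
\end{equation}
Write $W_m$ for the space of forms of degree $m$ in $x,y$. Put $W=W_N$, and let
$U\subset W$ be the open set of nonzero forms with $N$ distinct roots over
$\overline k$. It is preserved by the group
$$
\begin{array}{lll}
\Gamma=\G\times GL_2, & (\alpha,A)\cdot f=\alpha\, f\circ A^{-1},
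 & \text{if $d$ is odd},\\[2pt]
\Gamma=\G\times PGL_2, & (\alpha,[A])\cdot f=\alpha\det(A)^{N/2} f\circ A^{-1},
 & \text{if $d$ is even}.
\end{array}
$$
The stack $\HH$, defined in \cite{AV}, enters only through the following
description.

\begin{theorem}[{\cite[Thm.~4.1, Cor.~4.6]{AV}}]\label{quotient}
There is an isomorphism $\HH\cong[U/G]$, where
\begin{itemize}
\item[(i)] for $d$ odd, $G=GL_2$ acts through
$A\mapsto(\det(A)^{(N-r)/2},A)\in\Gamma$;
\item[(ii)] for $d$ even, $G=\G\times PGL_2$ acts through
$(\beta,[A])\mapsto(\beta^{-r},[A])\in\Gamma$.
\end{itemize}
\end{theorem}

We write $A^*_H(Y)=A^*([Y/H])$ and $A^*_H=A^*_H(\operatorname{Spec}k)$, and use
the formal properties of these rings \cite{EG}: homotopy invariance, excision
and the projective bundle formula. In particular, a Borel subgroup gives the same
Chow rings as its maximal torus, and a factor $\G$ acting trivially adjoins a
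polynomial variable. Characters are identified with their first Chern classes.
For a product $H$ of groups $\G$ and $\mu_m$, the ring $A^*_H$ is the symmetric
algebra of the character group. Finally,
$$
A^*_\Gamma=\begin{cases}
\Z[t,c_1,c_2] & \text{if $d$ is odd},\\
\Z[t,c_2,c_3]/\langle 2c_3\rangle & \text{if $d$ is even},
\end{cases}
$$
where $t$ is the character $\alpha$. For $d$ odd, the $c_i$ are the Chern classes
of the standard representation of $GL_2$. For $d$ even, $c_2$ and $c_3$ are those
of the adjoint representation $W_2$ of $PGL_2\cong SO_3$, whose first Chern class
is zero; see \cite{Pan}, and \cite{MV} for arbitrary fields of characteristic
$\ne2$. In that case $c_1\in A^1_G$ denotes the character $\beta$.

\section{First reductions}

\subsection{The ideal of relations}
For a subgroup $H\subset\Gamma$, the map $A^*_H=A^*_H(W)\to A^*_H(U)$ is
surjective. Call its kernel $I_H$. This is a homogeneous ideal, and it is zero in
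degree $0$ since $U$ is nonempty.

\begin{lemma}\label{twist}
The ring $A^*(\HH)$ is the quotient of $A^*_G$ by the relations obtained from
$I_\Gamma$ on setting $t=\frac{N-r}{2}c_1$ if $d$ is odd, and $t=-rc_1$ if $d$ is
even.
\end{lemma}

\begin{proof}
For $d$ odd, $G$ is the kernel of the character $t-\frac{N-r}{2}c_1$ of $\Gamma$.
So $[U/G]$ is the complement of the zero section in the corresponding line bundle
over $[U/\Gamma]$, and excision gives
$A^*_G(U)=A^*_\Gamma(U)/\langle t-\frac{N-r}{2}c_1\rangle$. For $d$ even, argue
in the same way with the character $t+rc_1$ of $\Gamma\times\G$, where the last
factor acts trivially on $U$ and has standard character $c_1$.
\end{proof}

The next lemma bounds $I_H$ from below and from above.

\begin{lemma}\label{bounds}
Let $H\subset\Gamma$ be a subgroup.
\begin{itemize}
\item[(i)] Let $X$ be a smooth projective $H$-variety and $E\subset X\times W$ an
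invariant subbundle disjoint from $X\times U$, with quotient bundle $Q$. Then
$$\int_X\gamma\cdot c_{\rm top}(Q)\in I_H\quad\text{for all }\gamma\in A^*_H(X),$$
where $\int_X$ is the push-forward to $A^*_H$.
\item[(ii)] If a subgroup $C\subset H$ fixes a form $f\in U(k)$, then $I_H$
restricts to zero in $A^*_C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $X\times U$ the bundle $Q$ has the nowhere vanishing section
$(p,f)\mapsto f \bmod E_p$. Hence $\gamma\cdot c_{\rm top}(Q)$ vanishes there,
and so does its push-forward to $U$.

(ii) The restriction factors as
$A^*_H\to A^*_H(U)\to A^*_C(U)\xrightarrow{f^*}A^*_C$.
\end{proof}

\subsection{Binomials}\label{binomials}
Let $S=\G^2$ act on $W$ by $(z,v)\cdot f=z\,f(x,vy)$. It is a subgroup of
$\Gamma$, through $(z,\diag(1,v^{-1}))$ for $d$ odd and
$(zv^{N/2},[\diag(1,v^{-1})])$ for $d$ even. The monomial $x^{N-i}y^i$ has weight
$w_i=w_0+i\lambda$, where $w_0$ and $\lambda$ are the characters $z$ and $v$.
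Thus $A^*_S=\Z[w_0,w_1]$.

Take $i\in\{0,1\}$ and $j\in\{N-1,N\}$ with $i\le j$, and put
$C_{i,j}=\ker w_i\cap\ker w_j\subset S$. This group is isomorphic to $\mu_{j-i}$
and fixes the binomial
$$
x^{N-i}y^i+x^{N-j}y^j=x^{N-j}y^i(x^{j-i}+y^{j-i}),
$$
which lies in $U$ by \eqref{char}. (If $i=j$, which requires $N\le2$, use the
monomial $x^{N-i}y^i\in U$ and read $\mu_0=\G$.) So Lemma \ref{bounds}(ii)
applies to the restriction
\begin{equation}\label{cyclic}
A^*_S\longrightarrow A^*_{C_{i,j}}=\Z[\lambda]/\langle(j-i)\lambda\rangle,
\qquad w_h\longmapsto(h-i)\lambda .
\end{equation}

\section{$d$ odd}\label{odd}

\begin{proposition}\label{ideal-odd}
For $d$ odd, $I_\Gamma$ is generated by
$$
\delta=(N-1)(2t-Nc_1)\quad\text{and}\quad\theta=t^2-c_1t-N(N-2)c_2 .
$$
\end{proposition}

\begin{proof}
Let $T\subset\Gamma$ be the diagonal maximal torus, so that
$A^*_T=\Z[t,l_1,l_2]$ with $c_1=l_1+l_2$ and $c_2=l_1l_2$. For a smooth
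$\Gamma$-variety $Y$, the ring $A^*_T(Y)=A^*_\Gamma(Y\times\P^1)$ is free over
$A^*_\Gamma(Y)$ with basis $1,l_1$. Also, $T$ is the product of $S=\ker l_1$ and
the group $\{(z^N,z\cdot{\rm Id})\}\cong\G$, which acts trivially on $W$. These
two remarks give
\begin{equation}\label{split}
I_T=I_\Gamma\oplus l_1I_\Gamma\qquad\text{and}\qquad I_T=I_S[l_1],
\end{equation}
where $A^*_S$ is embedded in $A^*_T$ by $w_i=t-(N-i)l_1-il_2$.

Lemma \ref{bounds}(i), with $X$ a point and $E$ the space of forms divisible by
$y^2$, shows that $w_0w_1\in I_T$. Using $l_1^2=c_1l_1-c_2$ we find
$$
w_0w_1=(t-Nl_1)\bigl(t-c_1-(N-2)l_1\bigr)=\theta-l_1\delta,
$$
so $\theta,\delta\in I_\Gamma$ by \eqref{split}. Moreover
\begin{equation}\label{delta}
\delta=(N-1)(w_0+w_N)=N(N-1)w_1-(N-1)(N-2)w_0 ,
\end{equation}
so both $w_0w_1$ and $\delta$ lie in $I_S$. We claim that they generate it.

Let $F\in I_S$ be homogeneous of degree $m\ge1$. After subtracting a multiple of
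$w_0w_1$, we have $F=aw_0^m+bw_1^m$ with $a,b\in\Z$. By \eqref{cyclic}, $F$
restricts to $b\lambda^m$ on $C_{0,j}$ and to $a(-\lambda)^m$ on $C_{1,j}$. These
restrictions vanish, and consecutive integers are coprime, so
$$
N(N-1)\mid b\qquad\text{and}\qquad(N-1)(N-2)\mid a .
$$
If $m\ge2$, then \eqref{delta} shows that, modulo $w_0w_1$, the class $F$ is an
integer combination of $w_0^{m-1}\delta$ and $w_1^{m-1}\delta$. If $m=1$,
subtract a multiple of $\delta$ to get $F=aw_0=a(t-Nl_1)$. By \eqref{split}, an
element of $I_T$ of degree one lies in $I_\Gamma$, and so is symmetric in
$l_1,l_2$. Hence $a=0$, and the claim is proved.

It follows that $I_T=\langle w_0w_1,\delta\rangle=\langle\theta,\delta\rangle$.
Taking coefficients of $1$ in the basis $1,l_1$ gives the proposition.
\end{proof}

\begin{theorem}\label{main-odd}
Assume \eqref{char}. For $d$ odd,
$$
A^*(\HH)=\frac{\Z[c_1,c_2]}
{\left\langle r(N-1)c_1,\ \frac{(N-r)(N-r-2)}{4}c_1^2-N(N-2)c_2\right\rangle}.
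$$
\end{theorem}

\begin{proof}
Set $t=\frac{N-r}{2}c_1$ in $\delta$ and $\theta$, and apply Lemma \ref{twist}.
\end{proof}

\section{$d$ even}

Now $N=2n$, the characteristic is not $2$, and $S$ is a maximal torus of
$\Gamma$. The adjoint representation of $PGL_2$ has weights $0,\pm\lambda$, so
restriction from $\Gamma$ to $S$ is given by
\begin{equation}\label{torus}
t\mapsto w_n,\qquad c_2\mapsto-\lambda^2,\qquad c_3\mapsto0 .
\end{equation}
We regard the elements of $A^*_\Gamma$ as polynomials in $t$. Let $P$ be as in
\eqref{P} and let $e$ be its degree: $e=4$ if $N\ge4$, and $e=3$ if $N=2$. Put
$$
u=(N-1)t,\qquad q=t^2-n(n-1)c_2 .
$$
We will show that $I_\Gamma=\langle2u,2q,P\rangle$.

\subsection{Three relations}

\begin{lemma}\label{relations}
The ideal $I_\Gamma$ contains $2u$, $2q$ and a homogeneous class $P'$ of degree
$e$ in which $t^e$ has coefficient $1$.
\end{lemma}

\begin{proof}
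For $2s\le N$, let $Q_s$ be the equivariant bundle of rank $2s$ on $\P(W_s)$
whose fibre at $[g]$ is $W/g^2W_{N-2s}$. We apply Lemma \ref{bounds}(i) to $Q_1$
and $Q_2$.

The line $\P(W_1)$ is homogeneous under $\Gamma$, and the stabilizer of $[y]$ is
a Borel subgroup containing $S$. So restriction to $[y]$ identifies
$A^*_\Gamma(\P(W_1))$ with $A^*_S$. The tangent line at $[y]$ has weight
$-\lambda$, whence $\int\lambda=-2$, while $\int1=0$. By \eqref{torus},
$$
c_2(Q_1)=w_0w_1=(t-n\lambda)(t-(n-1)\lambda)=q-u\lambda,
\qquad\lambda\,c_2(Q_1)=uc_2+q\lambda .
$$
The integrals of these classes are $2u$ and $-2q$.

If $N\ge4$, let $\xi$ be the equivariant hyperplane class of the plane $\P(W_2)$.
It exists because $W_2$ is a representation of $PGL_2$. Set
$$P'=\int_{\P(W_2)}\xi^2\,c_4(Q_2).$$
The coefficient of $t^4$ is found by restricting to the factor $\G$ of $\Gamma$,
which acts trivially on $\P(W_2)$ and with weight $t$ on $Q_2$. There $\xi^2$
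becomes the class of a point, so $P'$ becomes $t^4$.

If $N=2$, take instead $X$ a point and $E=0$ in Lemma \ref{bounds}(i). This gives
$P'=c_3(W)=t^3+c_2t+c_3=P$.
\end{proof}

\subsection{Klein four-groups}
Let $K\cong\mu_2\times\mu_2$ be the subgroup of $PGL_2$ generated by
$(x,y)\mapsto(x,-y)$ and $(x,y)\mapsto(y,x)$. These generators multiply the form
$$
x^{N-i}y^i+\varepsilon\,x^iy^{N-i}\qquad(i\in\{0,1\},\ \varepsilon=\pm1)
$$
by $(-1)^{n+i}$ and $(-1)^n\varepsilon$ respectively. All four forms lie in $U$,
except that one of them is zero when $N=2$. Thus $U$ contains eigenvectors for
$e$ distinct characters $\chi$ of $K$. The eigenvector with character $\chi$ is
fixed by
$$K_\chi=\{(\chi(g),g):g\in K\}\subset\Gamma,$$
and $t$ restricts to $\chi$ on this group.

In positive degrees $A^*_K$ agrees with $\F_2[\chi_1,\chi_2]$, where
$\chi_1,\chi_2$ are a basis of the characters. The case $N=2$ above shows that
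$W_2$ is the sum of the three nontrivial characters. So the restriction
$\F_2[c_2,c_3]\to\F_2[\chi_1,\chi_2]$ is described by
\begin{equation}\label{klein}
t^3+c_2t+c_3\longmapsto(t+\chi_1)(t+\chi_2)(t+\chi_1+\chi_2).
\end{equation}
It is injective: $\chi_1$ and $\chi_2$ are integral over its image, which
therefore has transcendence degree two.

Let $J\subset A^*_\Gamma$ be the homogeneous ideal of classes that vanish on all
the groups $C_{i,j}$ of \S\ref{binomials} and on the $e$ groups $K_\chi$. By
Lemma \ref{bounds}(ii), $I_\Gamma\subset J$.

\begin{lemma}\label{remainder}
If $F\in J$ has degree less than $e$ in $t$, then $F\in\langle2u,2q\rangle$.
\end{lemma}

\begin{proof}
We may assume that $F$ is homogeneous. Its reduction modulo $2$ is a polynomial
in $t$ over $\F_2[c_2,c_3]\subset\F_2[\chi_1,\chi_2]$ with $e$ distinct roots
$\chi$, so it is zero. Since $2c_3=0$, this means that $F$ is twice a polynomial
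in $t$ and $c_2$. After subtracting a multiple of $2q\in J$, we are left with
$F=2a\,t\,c_2^m$ or $F=2a\,c_2^m$, where $a\in\Z$. We now use \eqref{torus} and
\eqref{cyclic}.

In the first case, $F$ restricts to $\pm Na\lambda^{2m+1}$ on $C_{0,N-1}$. Hence
$N-1$ divides $a$, and $F$ is a multiple of $2u$.

In the second case, $F$ restricts to $\pm2a\lambda^{2m}$ on every $C_{i,j}$, so
$2a$ is divisible by $N$, $N-1$ and $N-2$. Then $a$ is divisible by the pairwise
coprime integers $n$, $N-1$ and $n-1$, and $F$ is a multiple of
\[
2n(n-1)(N-1)c_2=t\cdot2u-(N-1)\cdot2q.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{ideal-even}
For $d$ even, $I_\Gamma=J=\langle2u,2q,P\rangle$.
\end{proposition}

\begin{proof}
We have $\langle2u,2q,P'\rangle\subset I_\Gamma\subset J$. If an element of $J$
is divided by the monic polynomial $P'$, the remainder lies in
$\langle2u,2q\rangle$ by Lemma \ref{remainder}. So the three ideals coincide.

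It remains to replace $P'$ by $P$ when $N\ge4$. On $S$, the class $P$ restricts
to $w_0w_Nw_1w_{N-1}$, which vanishes on every $C_{i,j}$. Modulo $2$ we have
$P\equiv t(t^3+c_2t+c_3)$, which vanishes on every $K_\chi$ by \eqref{klein}.
Hence $P\in J$, and Lemma \ref{remainder} gives $P-P'\in\langle2u,2q\rangle$.
\end{proof}

\begin{theorem}\label{main-even}
Assume \eqref{char}. For $d$ even,
$$
A^*(\HH)=\frac{\Z[c_1,c_2,c_3]}
{\left\langle 2c_3,\ 2r(N-1)c_1,\ 2r^2c_1^2-\frac{N(N-2)}{2}c_2,\
P(-rc_1)\right\rangle}.
$$
The last relation follows from the others if and only if $r$ is even.
\end{theorem}

\begin{proof}
The presentation results from Lemma \ref{twist} and Proposition
\ref{ideal-even}. If $r$ is even, then $N\ge4$, and expanding \eqref{P} gives
$$P=q^2+c_2u^2+c_3t.$$
After setting $t=-rc_1$, each of $q$, $u$, $t$ is divisible by $2$. The three
terms are therefore multiples of $2q$, $2u$ and $2c_3$ respectively. If $r$ is
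odd, then $c_1^e$ has an odd coefficient in $P(-rc_1)$, whereas the other
relations are divisible by $2$.
\end{proof}

\begin{remark}
For $r=2$ and $d=g+1$, Theorems \ref{main-odd} and \ref{main-even} give the Chow
ring of the stack of hyperelliptic curves of genus $g$. It is
$$
\Z[c_1,c_2]/\langle2(2g+1)c_1,\ g(g-1)c_1^2-4g(g+1)c_2\rangle
$$
for even $g$, as in \cite{Vis,EF}, and
$$
\Z[c_1,c_2,c_3]/\langle2c_3,\ 4(2g+1)c_1,\ 8c_1^2-2g(g+1)c_2\rangle
$$
for odd $g$, as in \cite{FV,DL}.
\end{remark}

\section{The polynomial $p_N(t)$}\label{comparison}

We finish by comparing Theorem \ref{main-even} with \cite[Thm.~5.9]{FV}. Let $d$
be even, and let $p_N(t)=c_{N+1}(W)\in A^*_\Gamma$. Lemma \ref{bounds}(i), with
$X$ a point and $E=0$, shows that $p_N\in I_\Gamma$. So $p_N(-rc_1)$ is a
consequence of our relations. For odd $r$, the Chow ring is stated in \cite{FV}
to be
$$
B=\frac{\Z[c_1,c_2,c_3]}
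{\left\langle 2c_3,\ 2r(N-1)c_1,\ 2r^2c_1^2-\frac{N(N-2)}{2}c_2,\
p_N(-rc_1)\right\rangle}.
$$

\begin{proposition}
Let $d$ be even and $r$ odd. Then $A^*(\HH)=B/\langle P(-rc_1)\rangle$. This ring
equals $B$ if $N=2$. If $N\ge4$, it is not isomorphic to $B$ as a graded ring.
\end{proposition}

\begin{proof}
The first assertion has just been shown, and $P=p_2$ when $N=2$. If $N\ge4$,
then $p_N$ has degree at least $5$. So the degree four part of $B\otimes\F_2$ has
the basis $c_1^4$, $c_1^2c_2$, $c_2^2$, $c_1c_3$. In $A^4(\HH)\otimes\F_2$, on
the other hand, $P(-rc_1)=0$ reads
$$c_1^4+c_1^2c_2+c_1c_3=0,$$
and the dimension is three.
\end{proof}

\begin{remark}
The case $r=1$, $N=2g+2$ is the stack $[\mathcal M_{0,2g+2}/S_{2g+2}]$. The
presentation of its Chow ring in \cite[Thm.~1.2]{EH} needs the same additional
relation.
\end{remark}

\begin{thebibliography}{VisP}

\bibitem[AV]{AV} A. Arsie and A. Vistoli, \emph{Stacks of cyclic covers of
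projective spaces}, Compos. Math. \textbf{140} (2004), 647--666.

\bibitem[DL]{DL} A. Di Lorenzo, \emph{The Chow ring of the stack of hyperelliptic
curves of odd genus}, Int. Math. Res. Not. IMRN (2021), no.~4, 2642--2681.

\bibitem[EF]{EF} D. Edidin and D. Fulghesu, \emph{The integral Chow ring of the
stack of hyperelliptic curves of even genus}, Math. Res. Lett. \textbf{16}
(2009), 27--40.

\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory},
Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[EH]{EH} D. Edidin and Z. Hu, \emph{The integral Chow rings of the stacks
of hyperelliptic Weierstrass points}, arXiv:2208.00556.

\bibitem[FR]{FR} L. Feh\'er and R. Rim\'anyi, \emph{Calculation of Thom
polynomials for group actions}, arXiv:math/0009085.

\bibitem[FV]{FV} D. Fulghesu and F. Viviani, \emph{The Chow ring of the stack of
cyclic covers of the projective line}, Ann. Inst. Fourier (Grenoble) \textbf{61}
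(2011), 2249--2275. Statements are quoted from arXiv:1003.4091.

\bibitem[MV]{MV} L. A. Molina Rojas and A. Vistoli, \emph{On the Chow rings of
classifying spaces for classical groups}, Rend. Sem. Mat. Univ. Padova
\textbf{116} (2006), 271--298.

\bibitem[Pan]{Pan} R. Pandharipande, \emph{Equivariant Chow rings of $O(k)$,
$SO(2k+1)$, and $SO(4)$}, J. Reine Angew. Math. \textbf{496} (1998), 131--148.

\bibitem[Qui]{Qui} D. Quillen, \emph{The spectrum of an equivariant cohomology
ring I}, Ann. of Math. \textbf{94} (1971), 549--572.

\bibitem[Rim]{Rim} R. Rim\'anyi, \emph{Thom polynomials, symmetries and
incidences of singularities}, Invent. Math. \textbf{143} (2001), 499--521.

\bibitem[Tot]{Tot} B. Totaro, \emph{The Chow ring of a classifying space}, Proc.
Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999, 249--281.

\bibitem[Vis]{Vis} A. Vistoli, \emph{The Chow ring of $\mathcal M_2$}, Invent.
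Math. \textbf{131} (1998), 635--644.

\bibitem[VisP]{VisP} A. Vistoli, \emph{On the cohomology and the Chow ring of the
classifying space of $PGL_p$}, J. Reine Angew. Math. \textbf{610} (2007),
181--227.

\bibitem[Zen]{Zen} M. R. Zeng, \emph{The integral $K_0$-ring of the stack of
smooth hyperelliptic curves}, arXiv:2610.27267.

\end{thebibliography}

\end{document}
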